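\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ST}{\mathcal S}
\newcommand{\Hb}{\overline H}

\title{Limits of semitoric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $C^0$ closure of the set of semitoric integrable systems on a symplectic four-manifold. It consists of the circle-invariant maps with spherical reduced spaces and connected fibers which satisfy an explicit condition along the orbits with finite isotropy. Every such map becomes a $C^\infty$ limit after a reparametrization which does not change its fibers. This answers a question of Pelayo--V\~u Ng\d{o}c in the $C^0$ topology and, up to reparametrization, in every $C^r$ topology.
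\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Compact toric integrable systems correspond to Delzant polytopes, and Pelayo--Pires--Ratiu--Sabatini~\cite{PPRS} used this correspondence to put a metric on their moduli space and to complete it. Palmer~\cite{Pa} did the same for simple semitoric systems, starting from their classification by Pelayo and V\~u Ng\d{o}c~\cite{PV1,PV2}.

Throughout this paper $(M,\om)$ is a connected symplectic four-manifold, compact or not. A \emph{semitoric system} on it is a smooth map $F=(J,H)\colon M\to\R^2$ with $\{J,H\}=0$ such that:
\begin{enumerate}
\item $J$ is proper and generates an effective action of $S^1=\R/2\pi\Z$;
\item every singular point of $F$ is non-degenerate and has no hyperbolic block.
\end{enumerate}
The singular points are then transversally elliptic, elliptic-elliptic, or focus-focus. The system is \emph{simple} if no level of $J$ contains two focus-focus points. Simplicity was removed from the classification in~\cite{PPT}, and we assume it only in Section~\ref{sec_simple}. We write $\ST\subset C^\infty(M,\R^2)$ for the set of semitoric systems.

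The completion in~\cite{Pa} was constructed with two problems of Pelayo--V\~u Ng\d{o}c in mind \cite[Problems 2.44 and 2.45]{PV3}: which integrable systems are limits of semitoric systems, and what is the closure of $\ST$ in $C^\infty(M,\R^2)$? Choosing the topology is part of these problems. The points added by the completion are lists of invariants rather than maps on a manifold, and both problems are left open in \cite[Section 6]{Pa}.

Several later results bear on them. Kane--Palmer--Pelayo~\cite{KPP} described the components of Palmer's metric space. The degenerate members of the semitoric families of Le Floch--Palmer~\cite{LFP} are examples of limits. The circle actions underlying compact semitoric systems were studied by Hohloch--Sabatini--Sepe~\cite{HSS}. A criterion for a circle action to admit some semitoric extension, due to these authors and Symington, is discussed by Hohloch--Palmer~\cite{HP}. Finally, V\~u Ng\d{o}c's theorem~\cite{VN} that semitoric systems have connected fibers has been extended to other classes of systems by Sepe--Tolman~\cite{SeTo} and Si~\cite{Si}. As far as we know, no characterization of the limits has been given in any topology.

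In this paper we give such a characterization. We show that a smooth map $(J,H)$ is a uniform limit of semitoric systems exactly when three conditions hold. First, $J$ is proper and generates an effective circle action which preserves $H$ and has spheres as reduced spaces. Second, the fibers of $(J,H)$ are connected. Third, the orbits with non-trivial finite stabilizer lie, in a consistent way, at the maxima and minima of $H$ on the levels of $J$. Nothing is assumed about the singularities. We also show that every such map is a $C^\infty$ limit once $H$ is reparametrized. Thus the singular Lagrangian fibrations which are limits of semitoric ones are the same in all $C^r$ topologies, $0\leq r\leq\infty$. The precise statement is Theorem~\ref{thm_main}, given in Section~\ref{sec_main} after the necessary definitions. We do not decide whether the reparametrization can be omitted when $r\geq1$.

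Section~\ref{sec_approx} constructs the approximations, using isotopies of the reduced spheres. Section~\ref{sec_limit} proves the converse. This is a rigidity statement, since the circle actions vary along the sequence and uniform convergence gives no control on their vector fields.

\subsection{Notation index}
The following symbols are used throughout.
\begin{center}
\begin{tabular}{ll}
$\ST$ & Semitoric systems on $(M,\om)$, Section~\ref{sec_intro}\\
$I$ & Interior of the interval $J(M)$, Section~\ref{sec_circle}\\
$Y_j,\ S_j,\ A(j)$ & Level set of $J$, reduced space, and its area, Section~\ref{sec_circle}\\
$Z$ & Union of the edges and vertices, Definition~\ref{def_edge}\\
$Z_+,\ Z_-$ & Upper and lower parts of $Z$, Definition~\ref{def_weak}\\
$\Hb_j$ & Function induced by $H$ on $S_j$, Section~\ref{sec_main}\\
$\Sigma$ & Set of degenerate values, Section~\ref{sec_main}\\
$\Gamma(X),\ \hat\gamma$ & Framed homology of $X$ and framed class of an orbit, Section~\ref{sec_framed}
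\end{tabular}
\end{center}

\section{Background: Circle actions and symplectic rigidity}

\subsection{Hamiltonian circle actions}\label{sec_circle}
By an \emph{$S^1$-space} we mean $(M,\om,J)$ where $J$ is proper and generates an effective circle action. Signs are chosen so that $|z|^2/2$ generates $z\mapsto e^{it}z$ on $\CC$. Put
\[
I=\operatorname{int}J(M),\qquad Y_j=J^{-1}(j),\qquad S_j=Y_j/S^1.
\]
The facts below can be found in \cite{DH,Ka,KT,LMTW}, and in \cite{Or} for Seifert manifolds.

The map $J$ is open onto its image, and the preimage of every interval is connected. Over an endpoint of $J(M)$ there is either one fixed point or a fixed surface. Near a fixed surface the action is free away from that surface. The spaces $S_j$ with $j\in I$, and the fixed surfaces, are closed oriented surfaces, all homeomorphic to one another.

Over $I$ there are two local models.
\begin{itemize}
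\item An orbit with stabilizer $\Z_k$, which we say has \emph{order} $k$, is modeled on $S^1\times_{\Z_k}(\R\times\CC)$. Here $J-j$ is the coordinate on $\R$, and $\Z_k$ acts faithfully on $z\in\CC$. Put $w=z^k$ and $d=k$.
\item A fixed point with \emph{weights} $(-a,b)$, where $a,b\geq1$ are coprime, is modeled on $\CC^2$ with $J-j=\frac12(b|z_2|^2-a|z_1|^2)$. It has Morse index two. Put $w=z_1^bz_2^a$ and $d=a+b$.
\end{itemize}
In both cases $w$ is a topological chart of $S_j$ which is a diffeomorphism away from the origin, and on $Y_j$ the function $|z|^2$ is a constant multiple of $|w|^{2/d}$. If $j$ is a regular value, $Y_j$ is a Seifert manifold over the orbifold $S_j$, whose cone points are the orbits of order at least two.

\begin{definition}\label{def_edge}
An \emph{edge} of order $k\geq2$ is a connected component of the set of points with stabilizer $\Z_k$. A \emph{vertex} is a fixed point over $I$ whose weights are not $(-1,1)$. We denote the union of all edges and vertices by $Z$.
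\end{definition}

An edge has one orbit over each point of an open interval. At a vertex with weights $(-a,b)$ an edge of order $a$ arrives from below if $a>1$, and an edge of order $b$ leaves upwards if $b>1$. The set $Z$ is closed in $J^{-1}(I)$. Its components form a locally finite family, and each has one orbit over each point of an interval.

Let $A(j)$ be the symplectic area of $S_j$. By the Duistermaat--Heckman theorem, $J$ pushes $\om^2/2$ forward to $2\pi A(j)\,dj$. The function $A$ is continuous on $J(M)$ and affine between critical values, and each fixed point with weights $(-a,b)$ lowers its slope by $2\pi/ab$. Suppose that $j$ is regular, $S_j$ is a sphere, and $A'(j)\neq0$. Then $Y_j$ is a rational homology sphere. If it is oriented as the boundary of $\{J\leq j\}$, the linking number $c$ of two free orbits and the orders $k_i$ of the cone points satisfy
\begin{equation}\label{eqn_seifert}
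c=\frac{2\pi}{A'(j)},\qquad |H_1(Y_j;\Z)|=\frac{|A'(j)|}{2\pi}\prod_i k_i .
\end{equation}

\subsection{The circle action of a semitoric system}\label{sec_st}
Let $F=(J,H)$ be semitoric. We use the following facts from \cite{VN,HSS}. The fibers of $F$ are connected. For $j\in I$ the maximum of $H$ on $Y_j$ is attained on a single orbit $\gamma^+(j)$ and the minimum on a single orbit $\gamma^-(j)$. We call these the \emph{top} and \emph{bottom} orbits. They vary continuously with $j$, and they are the elliptic singular orbits over $I$. Every other point over $I$ is either a regular point of $F$, with trivial stabilizer, or a focus-focus point, with weights $(-1,1)$.

In particular, a regular fiber in a regular level $Y_j$ divides it into two solid tori with cores $\gamma^\pm(j)$, so $\pi_1(Y_j)$ is cyclic. Over an interval of regular values of $J$, the regular points of $F$ carry action-angle coordinates $(J,y,\theta,\phi)$. The range of $y$ is $\ell_-(J)<y<\ell_+(J)$, where $\ell_\pm$ are affine and $2\pi(\ell_+-\ell_-)=A$.

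If $M$ is compact, then $c_1(M)$ is Poincar\'e dual to the preimage of the boundary of $F(M)$, which is a union of symplectic surfaces containing the fixed surfaces \cite[Proposition 8.2]{Sy}.

\subsection{Three rigidity theorems}

\begin{theorem}[Lalonde--McDuff~\cite{LM}]\label{thm_energy}
On any symplectic manifold, a compactly supported Hamiltonian diffeomorphism which displaces a symplectically embedded closed ball of radius $r$ has Hofer norm at least $\pi r^2/2$.
\end{theorem}

\begin{theorem}[Cardin--Viterbo~\cite{CV}, Entov--Polterovich~\cite{EP}]\label{thm_poisson}
Let $f_n,g_n,f,g$ be smooth compactly supported functions on a symplectic manifold. If $f_n\to f$ and $g_n\to g$ uniformly and $\{f_n,g_n\}=0$, then $\{f,g\}=0$.
\end{theorem}

\begin{theorem}[Gromov~\cite{Gr}, Dimitroglou Rizell--Goodman--Ivrii~\cite{DGI}]\label{thm_nearby}
A closed exact Lagrangian submanifold of $T^*T^2$ meets the zero section, and it is Hamiltonian isotopic to the zero section.
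\end{theorem}

\section{Weakly semitoric maps and statement of main theorem}\label{sec_main}

\begin{definition}\label{def_weak}
A smooth map $F=(J,H)\colon M\to\R^2$ is \emph{weakly semitoric} if:
\begin{itemize}
\item[(W1)] $(M,\om,J)$ is an $S^1$-space, $H$ is invariant, and $S_j$ is a sphere for $j\in I$;
\item[(W2)] the fibers of $F$ are connected;
\item[(W3)] $Z$ is the disjoint union of two invariant sets $Z_+$ and $Z_-$, closed in $J^{-1}(I)$, with the following property. For each $j\in I$, each of $Z_\pm\cap Y_j$ contains at most one orbit, $H|_{Y_j}$ is maximal at the points of $Z_+$, and it is minimal at the points of $Z_-$.
\end{itemize}
\end{definition}

The extrema in (W3) need not be strict, and $dJ$ and $dH$ need not be independent anywhere. We write $\Hb_j$ for the function induced by $H$ on $S_j$, and $\Sigma\subset\R^2$ for the image under $F$ of its degenerate singular points. The points which are regular or non-degenerate form an open set and $F$ is proper, so $\Sigma$ is closed.

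On a non-compact manifold one may use either the compact-open or the Whitney topologies. The theorem covers both.

\begin{lettertheorem}\label{thm_main}
For a smooth map $F=(J,H)\colon M\to\R^2$ the following are equivalent:
\begin{enumerate}
\item $F$ is weakly semitoric;
\item $J$ is proper and $F$ is a locally uniform limit of semitoric systems;
\item $F$ lies in the closure of $\ST$ in the Whitney $C^0$ topology;
\item there is a smooth function $\chi(j,h)$, strictly increasing in $h$, such that $(J,\chi(J,H))$ lies in the closure of $\ST$ in the Whitney $C^\infty$ topology.
\end{enumerate}
When these hold, the approximating systems can be chosen with first component $J$, and in \textup{(4)} one can take any $\chi$ such that $\partial_h\chi$ is positive outside $\Sigma$ and vanishes to infinite order on $\Sigma$. Moreover, for every closed set $K\subset\R^2\setminus\Sigma$ there is a semitoric system which equals $F$ near $F^{-1}(K)$.
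\end{lettertheorem}

\begin{remark}
We record some consequences of Theorem~\ref{thm_main}.
\begin{enumerate}
\item The maps $F$ and $(J,\chi(J,H))$ have the same fibers. So for each $0\leq r\leq\infty$, the fibrations defined by Whitney $C^r$ limits of semitoric systems are exactly those defined by weakly semitoric maps.
\item Condition (W3) is empty when the action is semifree, as for the coupled spin-oscillator and the coupled angular momenta. For such an action with spherical reduced spaces, an invariant $H$ gives a uniform limit of semitoric systems if and only if $(J,H)$ has connected fibers. This is a converse to V\~u Ng\d{o}c's connectedness theorem.
\item By Lemma~\ref{lem_nohyp} below, a limit has no non-degenerate singular point with a hyperbolic block. Hence $\ST$ is $C^0$ closed among the non-degenerate integrable systems with proper first component.
\end{enumerate}
\end{remark}

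\begin{example}
The $1:2$ resonance $J=\frac12|z_1|^2+|z_2|^2$, $H=\operatorname{Re}(z_1^2\bar z_2)$ on $\CC^2$ has connected fibers~\cite{SeTo}. It is not a limit of semitoric systems, because $H$ is not extremal along the edge $\{z_1=0\}$.
\end{example}

\begin{example}
On $\CC^2$ let $J=\frac12(a|z_1|^2+b|z_2|^2)$ and $H=(J-1)^m|z_1|^2$, with $a,b\geq1$ coprime and $m\geq1$. The fibers are connected, and both axes consist of extrema of $H$ on the levels of $J$. If $m$ is odd, the maximum and the minimum are exchanged at $J=1$. So this system is a uniform limit of semitoric systems if and only if $m$ is even or $a=b=1$. In particular (W3) cannot be checked one level at a time.
\end{example}

\begin{example}
Limits can be very singular. Let $X\subset S^2$ be any compact connected set whose complement is an open disc. A sufficiently flat function of the radius of that disc extends to a smooth function $H$ on $S^2$ with connected level sets and zero set $X$. If $J$ is the height function on a second sphere, then $(J,H)$ is weakly semitoric on $S^2\times S^2$ and has fibers $S^1\times X$.
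\end{example}

\section{The approximation}\label{sec_approx}

In this section $F=(J,H)$ is weakly semitoric, and the sets $Z_\pm$ are fixed. We first change $H$ near the degenerate fibers to obtain a semitoric system $(J,G)$, with no control on the size of the change. We then add a small multiple of $G$ to a reparametrization of $H$.

\subsection{The reduced Hamiltonians}
Suppose $S_j$ is a sphere. Call a value of $\Hb_j$ \emph{ordinary} if it is not attained at a critical point, a cone point, or an isolated fixed point. By Sard's theorem almost every value is ordinary. The points over an ordinary value are regular for $F$, or transversally elliptic if they lie on a fixed surface. Therefore
\begin{equation}\label{eqn_null}
\Sigma\text{ meets every vertical line in a set of measure zero.}
\end{equation}

By (W2), the level set of an ordinary value $h$ is one smooth circle, with $\Hb_j>h$ on one side and $\Hb_j<h$ on the other. So finitely many ordinary values cut $S_j$ into \emph{pieces}: a bottom disc, some annuli, and a top disc, each the preimage of a closed interval. If we make no cut, the only piece is $S_j$.

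\begin{lemma}\label{lem_nohyp}
No non-degenerate singular point of $F$ has a hyperbolic block.
\end{lemma}

\begin{proof}
Let $x\in Y_j$ be such a point. If $dJ_x\neq0$, then $\Hb_j$ has a non-degenerate saddle at $x$ in an orbifold chart. If $dJ_x=0$, the linearized vector field of $J$ is nonzero and generates a periodic flow. This forces $x$ to be elliptic-hyperbolic and to lie on a fixed surface, where again $\Hb_j$ has a saddle. A saddle is not an extremum, so by (W3) it is a smooth point of $S_j$.

Let $h=H(x)$. By (W2) the open sets $\{\Hb_j>h\}$ and $\{\Hb_j<h\}$ are connected. Join the two positive sectors of the saddle by an arc in the first set, and close the arc up through $x$. The resulting Jordan curve separates the two negative sectors, which is a contradiction.
\end{proof}

\subsection{Semitoric systems near one level}
Fix a closed set $K\subset\R^2\setminus\Sigma$.

\begin{definition}
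Let $U\subset J(M)$ be a relatively open interval. An invariant smooth function $G$ on $J^{-1}(U)$ is \emph{adapted} if:
\begin{itemize}
\item[(i)] the singular points of $(J,G)$ are non-degenerate and have no hyperbolic block;
\item[(ii)] $G=H$ near $F^{-1}(K)$;
\item[(iii)] on each level of $J$, the points of $Z_+$ are local maxima of $G$ and the points of $Z_-$ are local minima.
\end{itemize}
\end{definition}

On a regular level of $J$, condition (i) says that the critical points of the reduced function are non-degenerate extrema. Cone points are always critical.

\begin{lemma}\label{lem_local}
Every $j\in J(M)$ has a neighborhood over which there is an adapted function.
\end{lemma}

\begin{proof}
Suppose first that $Y_j$ is a point. If it is non-degenerate, take $G=H$ and use Lemma~\ref{lem_nohyp}. Otherwise $F^{-1}(K)$ misses a neighborhood of it. Take coordinates in which the action is diagonal and let $G=\pm|z_1|^2$. The edges near the point lie in the axes, and if there are two of them then one is in $Z_+$ and the other in $Z_-$. So one choice of sign satisfies (iii).

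Now suppose that $S_j$ is a sphere. Cut it so finely that each piece misses the preimage of $\Sigma$ or the preimage of $K$. We define a function $g$ on $S_j$. On the pieces which miss the preimage of $\Sigma$, let $g=\Hb_j$.

Let $R$ be one of the other pieces, made into a smooth surface by the charts $w$ of Section~\ref{sec_circle}. Choose a Morse function $g$ on $R$, equal to $\Hb_j$ near $\partial R$, with zero, one or two critical points according as $R$ is an annulus, a disc or a sphere. If $R$ contains an orbit of $Z_+$, then by (W3) $R$ is the top disc or the whole sphere, and the orbit is an interior point. The same holds for $Z_-$ and the bottom disc. After composing $g$ with a diffeomorphism supported in the interior of $R$, we may therefore assume that:
\begin{itemize}
\item $g=\mathrm{const}\mp|w|^2$ near an orbit of $Z_\pm$;
\item $g=\mathrm{const}+\operatorname{Re}w$ near each isolated fixed point outside $Z_+\cup Z_-$.
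\end{itemize}
Near an orbit of $Z_\pm$ we then reparametrize the values of $g$ so that it becomes $\mathrm{const}\mp\lambda|w|^{2/d}$ for some $\lambda>0$. This creates no other critical point.

We extend $g$ to a neighborhood of $Y_j$. Near the pieces of the first kind, use $H$. Near the special orbits just considered, use $\mathrm{const}\mp\lambda'|z|^2$ and $\mathrm{const}+\operatorname{Re}(z_1z_2)$ in the local models, with the appropriate $\lambda'>0$. Elsewhere use any smooth invariant extension. An invariant partition of unity combines these into a function $G$ which induces $g$ on $S_j$ and keeps the stated form near the pieces of the first kind and the special orbits.

Where $G=H$, conditions (i) and (iii) follow from Lemma~\ref{lem_nohyp} and (W3). In the local models, $(J,\mp|z|^2)$ has only elliptic singularities and satisfies (iii). At a fixed point with weights $(-1,1)$, the pair $(J,\operatorname{Re}z_1z_2)$ is the focus-focus model. The remaining critical points of $g$ are non-degenerate extrema at smooth points. They give transversally elliptic points, or elliptic-elliptic points if $Y_j$ is a fixed surface. The other points of a fixed surface are transversally elliptic. Since $J$ is proper, (i)--(iii) hold over a neighborhood of $j$.
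\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem_glue}
Let $G_0$ and $G_1$ be adapted over a neighborhood of a regular value $t\in I$. For small $\delta>0$ there is an adapted function equal to $G_0$ for $J\leq t-\delta$ and to $G_1$ for $J\geq t+\delta$.
\end{lemma}

\begin{proof}
Let $g_0,g_1$ be the induced functions on $S_t$. Their critical points are non-degenerate extrema, so each has one maximum and one minimum, and its other level sets are circles. By (ii) there is a finite union $V$ of pieces which contains the preimage of $K$ and near which $g_0=g_1=\Hb_t$.

\emph{Step 1.} We join $g_0$ to $g_1$ by a smooth path of functions $g_s$ with two non-degenerate critical points, all equal to $\Hb_t$ on a fixed neighborhood of $V$. Let $R$ be the closure of a component of $S_t\setminus V$. It is an annulus, a disc or a sphere, and its boundary circles are level sets of both functions. So $g_0$ and $g_1$ have the same types of critical points in $R$. After deforming the values of $g_0$ we may assume that their critical values agree.

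By (iii), at a cone point in $R$ both functions have the same type of extremum, say a minimum with value zero. If $r$ is the radius in an orbifold chart, then $r\partial_rg_i\geq c_1r^2$ and $|g_1-g_0|\leq c_2r^2$ near the origin, with $c_1,c_2>0$. Choose a cutoff $\beta(r)$ with small support, equal to one near zero, such that $|r\beta'|<c_1/c_2$. The functions $g_0+s\beta(g_1-g_0)$, $s\in[0,1]$, have no new critical points. So we may assume that $g_0=g_1$ near the cone points. Remove from $R$ small discs around these points, bounded by level circles.

By the Morse lemma and the gradient flows, $g_1=g_0\circ\psi$ for an orientation preserving diffeomorphism $\psi$ of $R$. Near $\partial R$ it maps each level circle to itself. Since $\operatorname{Diff}^+(S^1)$ is connected, we can compose $\psi$ with a diffeomorphism preserving $g_0$ to make it the identity near $\partial R$. If $R$ is a disc or a sphere, $\psi$ is isotopic to the identity relative to a neighborhood of $\partial R$, by Smale's theorem~\cite{Sm}. If $R$ is an annulus, this holds after composing with Dehn twists along the level circles of $g_0$, and these preserve $g_0$. Composing $g_0$ with the isotopy gives the path.

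\emph{Step 2.} Let $\pi$ be the projection to $S_t$ given by an equivariant trivialization of $J$ near $Y_t$, and put
\[
G_s=(1-s)G_0+sG_1+\big(g_s-(1-s)g_0-sg_1\big)\circ\pi .
\]
This function induces $g_s$ on $S_t$. By compactness of $[0,1]$, all $G_s$ are adapted over one neighborhood of $t$. Let $s(j)$ increase from $0$ to $1$ within $(t-\delta,t+\delta)$. Conditions (i) and (iii) can be checked level by level here, so $G_{s(J)}$ is adapted.
\end{proof}

\begin{prop}\label{prop_extend}
For every closed $K\subset\R^2\setminus\Sigma$ there is a semitoric system $(J,G)$ with $G=H$ near $F^{-1}(K)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem_local}, a locally finite set of regular values divides $J(M)$ into compact intervals, each of which has an adapted function over a neighborhood. Apply Lemma~\ref{lem_glue} at each dividing value.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop_approx}
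Let $\chi\colon\R^2\to\R$ be smooth, and suppose that $\partial_h\chi$ is non-negative and vanishes to infinite order on $\Sigma$. Then every Whitney $C^\infty$ neighborhood of $(J,\chi(J,H))$ contains a semitoric system with first component $J$. So does every Whitney $C^0$ neighborhood of $F$.
\end{prop}

\begin{proof}
Let $(\beta_\nu)$ be a locally finite partition of unity on $\R$ with compact supports.

Assume first that the support $K$ of $\partial_h\chi$ misses $\Sigma$, and take $G$ from Proposition~\ref{prop_extend}. For a positive smooth function $\ep$ consider
\[
H'=\chi(J,H)+\ep(J)\,G .
\]
Near $F^{-1}(K)$ we have $H=G$. Near any other point, $\chi(J,H)$ is a function of $J$ alone. So locally $H'$ is always a function of $(J,G)$ with positive derivative in the second variable, and $(J,H')$ is semitoric. Take $\ep=\sum\ep_\nu\beta_\nu$ with small $\ep_\nu>0$. Since $J$ is proper, $\ep(J)G$ can be placed in any Whitney $C^\infty$ neighborhood of zero.

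In general, choose smooth functions $\theta_m\colon\R^2\to[0,1]$ which vanish near $\Sigma$, equal one at distance at least $1/m$ from $\Sigma$, and satisfy $|\partial^\alpha\theta_m|\leq C_\alpha m^{|\alpha|}$. Put
\[
\chi_m(j,h)=\chi(j,0)+\int_0^h(\theta_m\,\partial_h\chi)(j,u)\,du .
\]
As $\partial_h\chi$ is flat on $\Sigma$, we have $\chi_m\to\chi$ with all derivatives on compact sets. The first case applies to $\tilde\chi=\sum_\nu\beta_\nu(j)\chi_{m_\nu}$, and for large $m_\nu$ the function $\tilde\chi(J,H)$ lies in any given Whitney $C^\infty$ neighborhood of $\chi(J,H)$.

For the last claim, make the same construction with $\chi(j,h)=h$. Given $C>0$, the measure of
\[
\{h\in[-C,C]\mid\operatorname{dist}((j,h),\Sigma)\leq1/m\}
\]
is upper semicontinuous in $j$, and by \eqref{eqn_null} it decreases to zero as $m\to\infty$. By Dini's theorem it does so uniformly for $j$ in a compact set. Hence $\chi_m\to h$ locally uniformly, and we conclude as before.
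\end{proof}

\section{The limit}\label{sec_limit}

In this section $F_n=(J_n,H_n)$ are semitoric systems converging locally uniformly to a smooth map $F=(J,H)$ with $J$ proper. Objects attached to $F_n$ carry an index $n$. We prove (W1) in Section~\ref{sec_action} and (W2) in Section~\ref{sec_fibers}.

For (W3) we must match the edges of $J$ with the top and bottom edges of $F_n$. Two edges of the same order are told apart by a homology class introduced in Section~\ref{sec_framed}. We compute this class from a regular fiber in Section~\ref{sec_regular} and from a fixed point in Section~\ref{sec_fixed}, and we combine the results in Section~\ref{sec_signs}.

\subsection{The limit generates a circle action}\label{sec_action}

\begin{lemma}
The function $J$ is not constant.
\end{lemma}

\begin{proof}
Otherwise $M$ is compact, and the length $l_n$ of $J_n(M)$ tends to zero. At an endpoint, $A_n$ is zero or the area of a fixed surface. By Section~\ref{sec_st} this is at most $C=c_1(M)\cdot[\om]$. There are at most $b_2(M)$ fixed points of index two, so the slope of $A_n$ varies by at most $2\pi b_2(M)$. Comparing $A_n$ with the affine function having the same endpoint values gives $A_n\leq C+2\pi b_2(M)l_n$. Then the volume $2\pi\int A_n$ of $M$ tends to zero, which is absurd.
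\end{proof}

Thus $I=\operatorname{int}J(M)$ is non-empty. Let $L$ and $L'$ be compact intervals in $I$ with $L\subset\operatorname{int}L'$. Then
\begin{equation}\label{eqn_trap}
J_n^{-1}(L)\subset J^{-1}(L')\qquad\text{for large }n.
\end{equation}
Indeed, we may enlarge $L$ so that it has interior. For large $n$ the connected set $J_n^{-1}(L)$ then meets $J^{-1}(L)$ and misses the compact set $J^{-1}(\partial L')$. It follows that for $\beta\in C_c^\infty(I)$ the functions $\beta(J_n)$ eventually have support in a fixed compact set and converge uniformly to $\beta(J)$.

Let $\varphi_n^t$ and $\varphi^t$ be the flows of these functions. The isotopy $(\varphi^t)^{-1}\varphi_n^t$ is generated by $(\beta(J_n)-\beta(J))\circ\varphi^t$. So for fixed $t$,
\begin{equation}\label{eqn_hofer}
\text{the Hofer norm of }(\varphi^t)^{-1}\varphi^t_n\text{ tends to zero.}
\end{equation}

\begin{lemma}\label{lem_periodic}
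We have $\{J,H\}=0$, and the flow of $J$ is $2\pi$-periodic.
\end{lemma}

\begin{proof}
Outside $J^{-1}(I)$ we have $dJ=0$, so it suffices to work near a point $x\in J^{-1}(I)$. Choose $\beta\in C_c^\infty(I)$ with $\beta(j)=j$ near $J(x)$, and $\beta_1\in C_c^\infty(I)$ equal to one near $J(x)$. Theorem~\ref{thm_poisson}, applied to $\beta(J_n)$ and $\beta_1(J_n)H_n$, gives the first claim.

If $\varphi^{2\pi}(x)\neq x$, then $\varphi^{2\pi}$ displaces a small ball around $x$. For large $n$ the map $\varphi_n^{2\pi}$ is the identity on this ball, so $(\varphi^{2\pi})^{-1}\varphi_n^{2\pi}$ displaces it. This contradicts \eqref{eqn_hofer} and Theorem~\ref{thm_energy}.
\end{proof}

So $J$ generates a circle action with a finite kernel $\Z_\kappa$, and Section~\ref{sec_circle} applies to $J/\kappa$. A \emph{slab} is a set $W=J^{-1}[j^-,j^+]$, where $j^-\leq j^+$ are regular values in $I$. We put $W_n=J_n^{-1}[j^-,j^+]$ and $Y^\pm=Y_{j^\pm}$.

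\begin{lemma}\label{lem_slab}
\begin{enumerate}
\item A compact interval $L\subset I$ of regular values of $J$ consists of regular values of $J_n$ for large $n$. On $L$ the affine functions $2\pi A_n$ converge, with their slopes, to the Duistermaat--Heckman density of $J$.
\item For small $\delta>0$ and large $n$, the inclusions of $W$ and $W_n$ into $J^{-1}[j^--\delta,j^++\delta]$ are homotopy equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $M^s=\{J\leq s\}$. Choose $s_1<s_2<s_3$ below $L$ and $t_1<t_2<t_3$ above $L$ so that $[s_1,t_3]\subset I$ consists of regular values of $J$. If $s<s'$ in $I$, then $M_n^s\subset M^{s'}$ and $M^s\subset M_n^{s'}$ for large $n$. This follows from \eqref{eqn_trap} and the connectedness of the sublevel and superlevel sets of $J$. Hence the map
\[
H_2(M_n^{t_1},M_n^{s_1})\to H_2(M_n^{t_3},M_n^{s_3})
\]
factors through $H_2(M^{t_2},M^{s_2})=0$. All critical points of $J_n$ in this range have index two, so the rank of the map is the number of critical points with $s_3<J_n\leq t_1$. There are therefore none. The push-forward measures converge weakly, and for affine densities this gives the second claim.

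(2) Take $\delta$ so that all values within $3\delta$ of $j^\pm$ are regular values in $I$. For large $n$,
\[
W_n\subset J^{-1}[j^--\delta,j^++\delta]\subset J_n^{-1}[j^--2\delta,j^++2\delta]\subset J^{-1}[j^--3\delta,j^++3\delta].
\]
By (1), the composite of any two consecutive inclusions is a homotopy equivalence. So all three inclusions are homotopy equivalences.
\end{proof}

We use these equivalences to identify the homology of $W_n$, $Y_n^\pm$ and $(W_n,Y_n^\pm)$ with that of $W$, $Y^\pm$ and $(W,Y^\pm)$. They come from inclusions inside $M$, so they preserve intersection numbers and the class of $\om$.

\begin{lemma}\label{lem_W1}
Condition \textup{(W1)} holds, and for regular $j$ the sphere $S_j$ has at most two cone points.
\end{lemma}

\begin{proof}
Suppose $\kappa\geq2$. Take a compact interval $L\subset I$ of regular values with non-empty interior, and $\beta$ with $\beta(j)=j$ near $L$. By Lemma~\ref{lem_slab} there is $\eta>0$ with $A_n\geq2\pi\eta$ on $L$ for large $n$. In the action-angle coordinates of $F_n$ from Section~\ref{sec_st}, restrict to $0<\phi<2\pi$ and put
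\[
y'=y-\ell_-(J_n),\qquad\theta'=\theta+\ell_-'\,\phi .
\]
Then $(J_n,\theta',y',\phi)$ are symplectic coordinates in which the flow of $J_n$ translates $\theta'\in S^1$. The box
\[
\operatorname{int}L\times(0,2\pi/\kappa)\times(0,\eta)\times(0,2\pi)
\]
is displaced by $\varphi_n^{2\pi/\kappa}$, and it contains a ball whose radius does not depend on $n$. By \eqref{eqn_trap}, $\varphi^{2\pi/\kappa}$ is the identity on $J_n^{-1}(L)$. This contradicts \eqref{eqn_hofer} and Theorem~\ref{thm_energy}, so the action is effective.

For regular $j$, Lemma~\ref{lem_slab} shows that $\pi_1(Y_j)$ is cyclic. So is its quotient, the orbifold fundamental group of $S_j$. This group would map onto $\Z^2$ if the genus were positive, and onto a non-cyclic triangle group if there were three or more cone points.
\end{proof}

\subsection{The fibers are connected}\label{sec_fibers}

\begin{lemma}\label{lem_W2}
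Condition \textup{(W2)} holds.
\end{lemma}

\begin{proof}
Let $j\in I$, and let $p,q\in Y_j\cap\{H\geq h\}$. Since $J$ takes values on both sides of $j$ in every neighborhood of $p$ and of $q$, there are $p_n\to p$ and $q_n\to q$ in $J_n^{-1}(j)$. The set
\[
\big\{J_n=j,\ H_n\geq\min(H_n(p_n),H_n(q_n))\big\}
\]
is compact and connected, because $F_n$ maps it onto a segment with connected fibers. By \eqref{eqn_trap} a subsequence of these sets converges in the Hausdorff metric. The limit is a connected subset of $Y_j\cap\{H\geq h\}$ containing $p$ and $q$. So $Y_j\cap\{H\geq h\}$ is connected. If $Y_j$ is a fixed surface, the same argument works using $F$ itself and levels $j_n\in I$ tending to $j$.

Likewise $Y_j\cap\{H\leq h\}$ is connected. Two closed connected sets which cover a two-sphere have connected intersection. Hence $\Hb_j^{-1}(h)$ is connected, and so is $F^{-1}(j,h)$.
\end{proof}

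\subsection{Framed orbits}\label{sec_framed}
This subsection concerns an arbitrary $S^1$-space. Let $P\to M$ be the bundle of symplectic frames. Its fiber is connected and has fundamental group $\Z$. For path-connected $X\subset M$ put
\[
\Gamma(X)=H_1(P|_X;\Z).
\]
Let $f\in\Gamma(X)$ be the class of a loop in a fiber which turns one symplectic coordinate plane once in the positive direction. Neither $\Gamma$ nor $f$ depends on the circle action. In particular Lemma~\ref{lem_slab} identifies $\Gamma(W_n)$ with $\Gamma(W)$, preserving $f$. If $X$ is invariant, all orbits of the lifted action on $P|_X$, traversed for time $2\pi$, have the same class $\hat v\in\Gamma(X)$.

Let $\gamma$ be an orbit of order $k$, oriented by the flow. The group $\Gamma(\gamma)\cong\Z^2$ is generated by $f$ and any lift of $[\gamma]$, and $\hat v$ projects to $k[\gamma]$. So there is a unique lift $\hat\gamma$ of $[\gamma]$ with
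\begin{equation}\label{eqn_framed}
\hat v=k\hat\gamma+mf,\qquad0\leq m<k .
\end{equation}
We call it the \emph{framed class} of $\gamma$. The time $2\pi/k$ map rotates the plane $\CC$ of the local model by $2\pi m/k$, so $m\neq0$ when $k\geq2$. If an edge crosses a slab $W$, all its orbits in $W$ have the same framed class in $\Gamma(W)$.

The framed class can be computed from a torus or from a disc. A Lagrangian torus $T$ has a splitting $H_1(T)\to\Gamma(T)$, $x\mapsto\hat x$, obtained by completing a frame of $T$ to a symplectic frame. It does not depend on the frame, since $\mathrm{GL}^+(2,\R)\to\mathrm{Sp}(4,\R)$ is trivial on $\pi_1$. If $T$ is a union of free orbits, the splitting sends the orbit class $v$ to $\hat v$. Suppose that $T$ bounds an invariant solid torus $U$ in a regular level, and let $\mu$ be the boundary of a disc in $U$ transverse to the orbits and oriented by $\om$. The tangent vector of $\mu$ turns once, so
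\begin{equation}\label{eqn_solid}
\Gamma(T)=H_1(T)\oplus\Z f,\qquad\Gamma(U)=\Gamma(T)/\langle\hat\mu-f\rangle .
\end{equation}

Now let $p$ be a fixed point with weights $(-a,b)$ in a slab $W$. Take an invariant metric which is standard near the fixed points. Unless they run into another fixed point, the gradient lines through $p$ form invariant discs $D^-$ and $D^+$, which we orient by $\om$. They are bounded by orbits $\gamma_\mp\subset Y^\mp$ of orders $a$ and $b$. Since $W$ is obtained from $Y^\pm$ by attaching two-cells, there are natural maps
\[
\hat\partial\colon H_2(W,Y^\pm)\cong H_2(P|_W,P|_{Y^\pm})\to\Gamma(Y^\pm).
\]
The class $\hat\partial[D^\pm]$ is the lift of $\partial D^\pm$ which vanishes in $\Gamma(D^\pm)=\Z f$. In that group $\hat v=(b-a)f$. Therefore \eqref{eqn_framed} gives
\begin{equation}\label{eqn_disc}
\hat\gamma_-=-\hat\partial[D^-]+\Big\lfloor\frac{b-a}{a}\Big\rfloor f,\qquad
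\hat\gamma_+=\hat\partial[D^+]+\Big\lfloor\frac{b-a}{b}\Big\rfloor f .
\end{equation}

\begin{lemma}\label{lem_distinct}
Suppose that the regular reduced spaces are spheres with at most two cone points. If two different edges of the same order $k$ cross the whole of a slab $W$, then their framed classes in $\Gamma(W)$ are different.
\end{lemma}

\begin{proof}
Write $Y^-=U_1\cup_TU_2$, where the $U_i$ are invariant solid tori whose cores $\gamma_i$ lie in the two edges. By \eqref{eqn_solid} and the Mayer--Vietoris sequence,
\[
\Gamma(Y^-)=\Gamma(T)/\langle\hat\mu_1-f,\ \hat\mu_2-f\rangle .
\]
The meridians project to $k$ times the circle $T/S^1$, with opposite orientations. So we can orient $T$ so that $\mu_1\cdot v=k$ and $\mu_2\cdot v=-k$. Define $\rho_i\colon\Gamma(U_i)\to\Z$ by
\[
\rho_i(\hat x)=x\cdot v,\qquad\rho_1(f)=k,\qquad\rho_2(f)=-k .
\]
Modulo $2k$ these fit together to a homomorphism $\rho\colon\Gamma(Y^-)\to\Z/2k$ with $\rho(\hat v)=0$.

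There is no room for a third edge in $W$, so all its fixed points have weights $(-1,1)$. By \eqref{eqn_disc}, passing such a point adds only the relation $\hat v=0$ to $\Gamma$. Hence $\rho$ descends to $\Gamma(W)$. Applying $\rho_i$ to \eqref{eqn_framed} gives $\rho_1(\hat\gamma_1)=-m_1$ and $\rho_2(\hat\gamma_2)=m_2$. These differ modulo $2k$ because $0<m_1+m_2<2k$.
\end{proof}

\subsection{Comparing the regular levels}\label{sec_regular}
We return to the sequence $F_n\to F$. The way Liouville classes are controlled in the next proof goes back to Benci and Sikorav~\cite{Sik}.

\begin{lemma}\label{lem_tori}
Let $j$ be a regular value of $J$, and let $h$ be an ordinary value of $\Hb_j$. Then each of $U^\pm=Y_j\cap\{\pm(H-h)\geq0\}$ is a solid torus on which the action is free away from a core orbit. For large $n$ this core has the same order as $\gamma_n^\pm(j)$ and the same framed class in $\Gamma(Y_j)$.
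\end{lemma}

\begin{proof}
Let $B=B_1\times B_2$ be a small closed square of regular values centered at $(j,h)$, with $B_1$ consisting of regular values of $J$. By Lemma~\ref{lem_W2} the fibers over $B$ are tori. Action-angle coordinates embed $N=F^{-1}(B)$ in $T^*T^2=T^2\times\R^2$, so that $F^{-1}(b)=T^2\times\{\alpha(b)\}$ for an embedding $\alpha\colon B\to\R^2$.

Let $b$ range over a smaller concentric square, and let $n$ be large. The linear homotopy from $F$ to $F_n$ avoids a neighborhood of $b$ on $\partial N$. By a degree argument, $b$ is an interior point of $F_n(N)$. By Lemma~\ref{lem_slab} it is not a focus-focus value, so it is a regular value of $F_n$. The fiber $T_n(b)=F_n^{-1}(b)$ is connected, so it lies in $N$, and the homotopy shows that it is homologous to $F^{-1}(b)$. Its projection to $T^2$ thus has degree $\pm1$ and is an isomorphism on $H_1$.

There is therefore a unique $\alpha_n(b)\in\R^2$ such that the translate of $T_n(b)$ by $-\alpha_n(b)$ is exact. By Theorem~\ref{thm_nearby}, $T_n(b)$ meets $T^2\times\{\alpha_n(b)\}$. As $T_n(b)$ eventually lies in any given neighborhood of $F^{-1}(b)$, we get $\alpha_n(b)\to\alpha(b)$.

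Let $v_n,v\in H_1(T^2)=\Z^2$ be the classes of the orbits of $J_n$ and $J$. Stokes' theorem on a cylinder of orbits gives
\[
\langle v_n,\alpha_n(b)-\alpha_n(b')\rangle=b_1-b_1'=\langle v,\alpha(b)-\alpha(b')\rangle .
\]
Using three points whose images under $\alpha$ are affinely independent, we see that $v_n\to v$. So $v_n=v$ for large $n$. By Theorem~\ref{thm_nearby} the tori $T_n(b)$ and $F^{-1}(b)$ are Lagrangian isotopic in $T^*T^2$, so they define the same splitting of $\Gamma(N)=\Gamma(T^*T^2)$. Hence $\hat v_n=\hat v$ in $\Gamma(N)$.

Put $\widetilde U=\{J\in B_1,\ H\geq\min B_2\}$. The pair $(\widetilde U,N)$ deformation retracts to $(U^+,\partial U^+)$. For large $n$, $\widetilde U$ contains the solid torus $U_n^+=\{J_n=j,\ H_n\geq h\}$. The meridian of $U_n^+$ is non-trivial in $\pi_1(N)$ and trivial in $\pi_1(\widetilde U)$. The boundary of a Seifert manifold over a disc with at least two cone points is $\pi_1$-injective. So $U^+$ has at most one cone point and is a solid torus.

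The map $H_1(U_n^+)\to H_1(\widetilde U)$ is onto, since $H_1(N)$ maps onto both groups. Both are infinite cyclic, so it is an isomorphism. Then $\Gamma(U_n^+)\cong\Gamma(\widetilde U)\cong\Gamma(U^+)$, and this isomorphism preserves $f$ and takes $\hat v_n$ to $\hat v$. The order of the core is the divisibility of the orbit class in $H_1$, and its framed class is then determined by \eqref{eqn_framed}. The argument for $U^-$ is the same.
\end{proof}

\subsection{Comparing the fixed points}\label{sec_fixed}

\begin{lemma}\label{lem_fixed}
Let $W$ be a slab containing exactly one critical level $Y_{j_0}$, with fixed points $p_1,\dots,p_r$. For large $n$, $W_n$ contains exactly $r$ fixed points of $J_n$, and they lie on one level. They can be numbered so that $p_{n,i}$ has the same weights as $p_i$ and
\[
[D^\pm_{n,i}]=[D_i^\pm]\in H_2(W,Y^\pm).
\]
In particular, by \eqref{eqn_disc}, the orbits bounding $D_{n,i}^\pm$ and $D_i^\pm$ have the same framed class in $\Gamma(Y^\pm)$.
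\end{lemma}

\begin{proof}
The slope of $A$ changes at $j_0$. After replacing $J$ and $J_n$ by their negatives if necessary, we may assume that $A'(j^-)\neq0$. Then $Y^-$ is a rational homology sphere. Let $\Lambda=H_2(W,Y^-;\Z)$, which has the basis $D_i=[D_i^-]$. Since $\Lambda\otimes\Q=H_2(W;\Q)$, both $\om$ and the intersection form are defined on $\Lambda$. We show that together they determine the basis and the weights $(-a_i,b_i)$.

\emph{Step 1.} Let $c=2\pi/A'(j^-)$ and $\sigma=cA(j_0)\neq0$. For $x=\sum x_iD_i$ put
\[
\ell(x)=\sum_i\frac{x_i}{a_i},\qquad Q(x)=\sum_i\frac{b_i}{a_i}x_i^2 .
\]
We claim that
\begin{equation}\label{eqn_lattice}
\om(x)=\sigma\,\ell(x),\qquad x\cdot x=c\,\ell(x)^2-Q(x).
\end{equation}
By \eqref{eqn_seifert}, a rational chain in $Y^-$ bounded by a free orbit covers $S_{j^-}$ with degree $c$. The class $a_iD_i$ is closed up by such a chain, so its area is
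\[
2\pi(j_0-j^-)+cA(j^-)=\sigma .
\]
The intersection number of two classes is the number of intersections in $W$ plus the linking number of their boundaries in $Y^-$. For $i\neq i'$ this gives $D_i\cdot D_{i'}=c/(a_ia_{i'})$. For the self-intersection, perturb $a_iD_i^-$ to the invariant surface $u\mapsto(u^{a_i},\ep\bar u^{b_i})$ in a tubular neighborhood of $D_i^-$. It is bounded by a free orbit, and it meets $D_i^-$ only at $p_i$, with multiplicity $-b_i$. So $a_iD_i\cdot D_i=-b_i+c/a_i$. This proves \eqref{eqn_lattice}. In particular $\om(\Lambda)$ is a discrete subgroup of $\R$ containing $\sigma$.

\emph{Step 2.} The number of fixed points in $W_n$ is the rank of $\Lambda$, and by Lemma~\ref{lem_slab} their $J_n$-values tend to $j_0$. A gradient line joining two of them would sweep out a sphere of positive area tending to zero. This is impossible for large $n$, since $\om(\Lambda)$ is discrete. So the discs $D^-_{n,i}$ exist and give a second basis $D_{n,i}$ of $\Lambda$.

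By Lemma~\ref{lem_slab} we have $c_n\to c$. These are linking numbers, so they are multiples of $1/|H_1(Y^-)|$. Hence $c_n=c$ for large $n$. As in Step 1,
\[
\om(a_{n,i}D_{n,i})=2\pi\big(J_n(p_{n,i})-j^-\big)+cA_n(j^-).
\]
These numbers lie in $\om(\Lambda)$ and tend to $\sigma$, so they equal $\sigma$ for large $n$. It follows that the $p_{n,i}$ lie on one level, and that \eqref{eqn_lattice} holds for $J_n$ with the same $c$ and $\sigma$. Therefore $\ell_n=\ell$ and $Q_n=Q$ as functions on $\Lambda$.

\emph{Step 3.} Both bases are orthogonal for the positive definite form $Q$. Such a basis is unique up to order and signs. Indeed, its elements and their negatives are exactly the nonzero vectors which are not a sum of two nonzero vectors with non-negative inner product. The signs are fixed by the condition $\ell>0$. So $D_{n,i}=D_i$ after renumbering, and the weights agree because $a_i=1/\ell(D_i)$ and $b_i=a_iQ(D_i)$. Finally, the classes $[D_i^+]$ form the dual basis under the intersection pairing of $H_2(W,Y^+)$ with $\Lambda$, and so do the classes $[D^+_{n,i}]$.
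\end{proof}

\subsection{Assigning the signs}\label{sec_signs}
For a fixed point $p$ of $J$ over $I$, let $p_n$ be the fixed point of $J_n$ given by Lemma~\ref{lem_fixed}. If $p$ is a vertex then so is $p_n$, which is therefore a top or a bottom orbit.

\begin{lemma}\label{lem_W3a}
If $H$ is constant on every level of $J$, then \textup{(W3)} holds.
\end{lemma}

\begin{proof}
We show that each level contains at most two orbits of $Z$. For regular levels this is Lemma~\ref{lem_W1}. Suppose that a critical level contains $r$ vertices and is crossed by $e$ edges. The corresponding vertices of $J_n$ lie on one level, so $r\leq2$. If $r\leq1$, some nearby regular level has at least $r+e$ cone points, so $r+e\leq2$.

If $r=2$, both the top and the bottom orbit of the critical level of $J_n$ are fixed, so no edge of $J_n$ crosses it. Apply the second formula of \eqref{eqn_seifert} to $J$ and $J_n$, on a side of the critical level where $A'\neq0$. By Lemma~\ref{lem_slab}, the products of the orders of the cone points agree for large $n$. The vertices contribute the same factors to both products, so $e=0$.

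The components of $Z$ thus project to a locally finite family of intervals, no three of which have a common point. The intersection graph of such a family has no cycles, so it can be colored with two colors. The colors define $Z_+$ and $Z_-$, and the conditions on $H$ hold trivially.
\end{proof}

\begin{lemma}\label{lem_W3b}
If $H$ is non-constant on some level of $J$, then \textup{(W3)} holds.
\end{lemma}

\begin{proof}
\emph{Step 1: orders.} By continuity $H$ is non-constant on a regular level. There, by Lemma~\ref{lem_tori}, $J$ and $J_n$ have the same list of orders of cone points for large $n$. By Lemma~\ref{lem_fixed} the two lists change in the same way across each critical value. So they agree at every regular value $j$, for $n$ large depending on $j$.

Pass to a diagonal subsequence with the following two properties. For each regular $j$, the order of $\gamma^\pm_n(j)$ is eventually a constant $k^\pm(j)$; by Lemma~\ref{lem_slab} it is locally constant in $j$. For each fixed point $p$ over $I$, the point $p_n$ is eventually always a top orbit, always a bottom orbit, or always focus-focus. Give a vertex $p$ the sign $+$ if $p_n$ is a top orbit and $-$ if it is a bottom orbit.

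\emph{Step 2: signs on the regular levels.} Call an interval a \emph{tie} if it has the form $J(E)\cap J(E')$ for two different edges of the same order. Different ties are disjoint, and all fixed points over a tie have weights $(-1,1)$. If a regular value $j$ lies in no tie, each cone point of $S_j$ has order $k^\epsilon(j)$ for exactly one sign $\epsilon$. We give it that sign.

Now fix a tie. A \emph{mark} is a triple $(j,E,\epsilon)$, consisting of a regular value in the tie, one of its two edges, and a sign, such that $E\cap Y_j$ and $\gamma_n^\epsilon(j)$ have the same framed class in $\Gamma(Y_j)$ for all large $n$. Let $(j_1,E_1,\epsilon_1)$ and $(j_2,E_2,\epsilon_2)$ be marks, and let $W$ be the slab between $j_1$ and $j_2$. By Lemma~\ref{lem_fixed}, $W_n$ contains no vertex for large $n$. So its top and bottom orbits form two edges of the same order which cross it. Applying Lemma~\ref{lem_distinct} to both $J$ and $J_n$, in the group $\Gamma(W)=\Gamma(W_n)$, we find that
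\[
E_1=E_2\quad\text{if and only if}\quad\epsilon_1=\epsilon_2 .
\]
We can therefore give the two edges opposite signs over the tie so that $E$ has sign $\epsilon$ for every mark $(j,E,\epsilon)$. If there is no mark, choose opposite signs arbitrarily.

In every case the signs are locally constant over the regular values, two cone points on one level have opposite signs, and a cone point of sign $\epsilon$ has order $k^\epsilon(j)$.

\emph{Step 3: the critical levels.} Suppose that an edge $E$ ends at a vertex $p$ of sign $\epsilon$, and let $j\in J(E)$ be close to $J(p)$. The gradient disc of $p_n$ on this side consists of non-free orbits, so it is bounded by $\gamma_n^\epsilon(j)$. By Lemma~\ref{lem_fixed}, this orbit has the same order and framed class as $E\cap Y_j$. Thus $E$ has sign $\epsilon$ near $p$, whether or not $j$ lies in a tie.

Two vertices on one level have opposite signs, since the corresponding points of $J_n$ lie on one level. Now suppose that an edge $E$ crosses a critical level. If that level contains a vertex of sign $\epsilon$, then on each side either this vertex has an edge, which has sign $\epsilon$, or $k^\epsilon=1$. In both cases $E$ has sign $-\epsilon$ on that side. If the level contains no vertex, then $k^\pm$ do not change across it. The sign of $E$ is then the same on both sides, because either the level lies in a tie or the sign is determined by the order.

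So the signs extend to a locally constant function on $Z$ which takes each value on at most one orbit of each level. This defines $Z_+$ and $Z_-$.

\emph{Step 4: extrema.} Let $j$ be regular, with $\Hb_j$ non-constant, and suppose that $Z_+$ meets $Y_j$. For each ordinary value $h$, Lemma~\ref{lem_tori} shows that the core of $U^+$ has the order and the framed class of $\gamma_n^+(j)$. By Step 2 it is the orbit $Z_+\cap Y_j$. Ordinary values are dense in the range of $\Hb_j$, so this orbit is a maximum. The same conclusion is trivial when $\Hb_j$ is constant. It extends to critical levels by continuity, since $J$ is open and every point of $Z_+$ is a limit of points of $Z_+$ on regular levels. The argument for $Z_-$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Lemmas~\ref{lem_W1}, \ref{lem_W2}, \ref{lem_W3a} and~\ref{lem_W3b} show that (2) implies (1). Proposition~\ref{prop_approx} shows that (1) implies (3). A function at bounded distance from a proper function is proper, so (3) implies (2).

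There is a smooth function on $\R^2$ which is positive outside the closed set $\Sigma$ and flat on it. By \eqref{eqn_null} any primitive $\chi$ of it in $h$ is strictly increasing in $h$. So (1) implies (4) by Proposition~\ref{prop_approx}. Conversely, if (4) holds, then $(J,\chi(J,H))$ satisfies (3) and is weakly semitoric. Conditions (W1)--(W3) involve only the way $H$ orders the points of each level of $J$, so $F$ is weakly semitoric too. The remaining statements are contained in Propositions~\ref{prop_extend} and~\ref{prop_approx}.
\end{proof}

\subsection{Limits of simple systems}\label{sec_simple}
The moduli space of~\cite{Pa} consists of simple systems. Their limits are described by a small change in (W3).

\begin{prop}
Let $F=(J,H)$ be an integrable system with $J$ proper. Then $F$ is a locally uniform limit of simple semitoric systems if and only if it is weakly semitoric and the following holds. For some choice of $Z_\pm$, one can add fixed points with weights $(-1,1)$ to these sets, keeping them disjoint and keeping the property in \textup{(W3)}, so that each level over $I$ has at most one fixed point outside $Z_+\cup Z_-$.
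\end{prop}

\begin{proof}
Section~\ref{sec_approx} applies without change to the enlarged sets. By (iii), the focus-focus points of the resulting systems lie outside $Z_+\cup Z_-$, so these systems are simple.

Conversely, suppose that the $F_n$ are simple. Since $F$ is integrable, Lemma~\ref{lem_W3b} applies. In its proof, add a fixed point $p$ with weights $(-1,1)$ to $Z_+$ or $Z_-$ when $p_n$ is a top or a bottom orbit. By Lemma~\ref{lem_fixed} and simplicity, at most one fixed point on each level is left out. Suppose $p$ was added to $Z_+$. Then $k^+=1$ on both sides of its level, and $p$ is the only orbit of $Z_+$ there.

It remains to see that $p$ is a maximum. If not, choose $h$ strictly between $H(p)$ and the maximum of $H$ on that level. In a thin slab the disc $D^-$ of $p$ lies in $\{H<h\}$, while for large $n$ the top orbits of $F_n$ lie in $\{H>h\}$. The top orbits above $p_n$ form a disc in the class $\pm[D_n^+]$. So $[D^-]\cdot[D_n^+]=0$, which contradicts Lemma~\ref{lem_fixed}. The argument for $Z_-$ is the same.
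\end{proof}

\section{Further questions}

Theorem~\ref{thm_main} determines the $C^r$ closure of $\ST$, for $r\geq1$, only up to reparametrization of $H$ along the degenerate values. We do not know whether every weakly semitoric map is itself a $C^\infty$ limit. This would require removing the degenerate critical points of the functions $\Hb_j$ by a $C^\infty$ small perturbation, simultaneously for all $j$. For a single analytic function with an isolated critical point this is already Teissier's problem in two variables, studied by Gusein-Zade~\cite{GZ}.

Our limits are taken on a fixed symplectic manifold, while the completion in~\cite{Pa} also contains limits along which the manifold changes, such as convex sets with curved boundary. It would be interesting to realize these as limit spaces carrying commuting functions. One can also ask for the analogue of Theorem~\ref{thm_main} for systems extending complexity one torus actions in higher dimensions, as in~\cite{SeTo}. There the gluing in Section~\ref{sec_approx} would take place over a polytope rather than an interval, and higher homotopy groups of spaces of functions on the sphere should enter.

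\end{document}
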